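\documentclass[11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{notation}[thm]{Notation}
\newtheorem{genericitycond}[thm]{Genericity Condition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\mfg}{\mathfrak{g}}
\newcommand{\mfh}{\mathfrak{h}}
\newcommand{\mfk}{\mathfrak{k}}
\newcommand{\mfc}{\mathfrak{c}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Spin}{\mathrm{Spin}}
\DeclareMathOperator{\Ad}{Ad}

\begin{document}

\title[Isospectral Deformations on Compact Lie Groups]{Multiparameter Isospectral Deformations on Compact Lie Groups by a Dimension Count}
\author{Claude}
\date{Autonomous unpublished manuscript}


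\maketitle

\section{Introduction}\label{intro}

The spectrum of a closed Riemannian manifold is the list of eigenvalues, with multiplicity, of its Laplacian on functions. Metrics with equal spectra are called isospectral. A $d$-parameter isospectral deformation of a metric $g$ is a continuous family of mutually isospectral metrics which is indexed by a $d$-dimensional ball and passes through $g$. It is nontrivial if $g$ is isometric to no other member.

We give a short proof of Proctor's theorem that the classical compact simple Lie groups of large enough rank carry nontrivial multiparameter isospectral deformations. The proof uses the same metrics and treats all the groups at once. It gives at least as many parameters as the original bounds, and it shows that no two members of a family are even locally isometric.

Examples of isospectral manifolds go back to Milnor's flat tori \cite{Mi}. The first closed examples with different local geometry were found by Gordon \cite{Go}, whose work led to a general method based on torus actions. Gordon and Wilson \cite{GW} obtained multiparameter families from this method by counting the equations which make two linear maps $\mathbb{R}^2\to\mathfrak{so}(n)$ isospectral. Schueth \cite{Sch} then used such linear maps to build left-invariant metrics on compact Lie groups. She found one-parameter isospectral families on orthogonal, spin, and unitary groups, and told their members apart by the norm of the Ricci tensor. Proctor extended these examples as follows.

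\begin{thm}[\cite{Pr}]\label{proctor}
There are nontrivial isospectral deformations of left-invariant metrics, with more than one parameter, on $SO(n)$ and $\Spin(n)$ for $n=9$ and $n\geq 11$, on $SU(n)$ for $n\geq 8$, and on $Sp(n)$ for $n\geq 4$. On $SO(10)$, $\Spin(10)$, and $SU(7)$ there are such deformations with one parameter.
\end{thm}

More precisely, a deformation passes through the metric of each linear map in a nonempty Zariski open set, and the number of parameters is bounded below as in Table~\ref{table}. (The isospectral potentials and conformally equivalent metrics in \cite{Pr} are a separate result, which we do not consider.)

Proctor starts from families of isospectral, pairwise inequivalent linear maps, supplied by \cite{GW} and by her extension of that work to $\mathfrak{su}(n)$ and $\mathfrak{sp}(n)$. She then analyzes the isometries between the resulting metrics. This takes the theorem of Ochiai and Takahashi \cite{OT} on isometry groups of simple Lie groups, the determination of a maximal torus in each isotropy group, and a separate argument for $SU(n)$.

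Our observation is that one needs only an upper bound on the size of an isometry class. Two short lemmas provide it. The linear map can be read off from the difference between its metric and the bi-invariant one (Lemma~\ref{recover}), and an isometry class of left-invariant metrics contains only finitely many conjugacy classes (Lemma~\ref{finite}). A single dimension count then gives existence and nontriviality together. We compute no isometry group or stabilizer, and we need no prior construction of inequivalent linear maps. The outside facts used in the proof are textbook results on compact groups and analytic metrics.

Section~\ref{background} recalls the metrics and proves their isospectrality. Section~\ref{examples} states the general theorem and derives Theorem~\ref{proctor} from it. The proof is completed in Section~\ref{nonisometry}. Section~\ref{isometries}, which is not needed for the main theorem, shows that Lemma~\ref{recover} also shortens Proctor's description of individual isometries.

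\section{Metric Construction}\label{background}

Throughout, $G$ is a compact connected semisimple Lie group with Lie algebra $\mfg$ and bi-invariant metric $g_0$, and $H<G$ is a two-dimensional torus with Lie algebra $\mfh$. The centralizer of $\mfh$ in $\mfg$ is the orthogonal sum $\mfc\oplus\mfk$ of its center $\mfc\supset\mfh$ and its semisimple part $\mfk$. Let $K<G$ be the compact connected subgroup with Lie algebra $\mfk$, and put
\[
k=\dim\mfk,\qquad r=\operatorname{rank}\mfk .
\]
The following construction is Schueth's \cite{Sch}.

\begin{notation}\label{metric}
Let $\cL$ be the $2k$-dimensional space of linear maps $j:\mfh\to\mfk$, on which $K$ acts by $j\mapsto\Ad(a)\circ j$. Extend $j$ by zero on $\mfh^\perp$, and let $j^t:\mfg\to\mfh$ be its $g_0$-transpose. Write $g_j$ for the left-invariant metric on $G$ given at the identity by $(\Id+j^t)^*g_0$.

Fix a $g_0$-orthonormal basis $\{X_\nu\}$ of $\mfg$ whose first $k$ vectors span $\mfk$. Since $(j^t)^2=0$, the vectors $Y_\nu=X_\nu-j^tX_\nu$ form a $g_j$-orthonormal basis.
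\end{notation}

\begin{defn}
Maps $j,j'\in\cL$ are \emph{isospectral} if $j(z)$ and $j'(z)$ lie in the same $\Ad(K)$-orbit for every $z\in\mfh$.
\end{defn}

\begin{prop}[\cite{Sch}]\label{isospectral}
If $j$ and $j'$ are isospectral, then so are $g_j$ and $g_{j'}$.
\end{prop}

Schueth gave both a geometric proof and an algebraic one using the right regular representation. We include an argument of the second kind.

\begin{proof}
As $G$ is unimodular, the Laplacian of $g_j$ is $\Delta_j=-\sum Y_\nu^2$, where elements of $\mfg$ act as left-invariant vector fields. Since $[\mfh,\mfk]=0$ and $j^tX_\nu=0$ for $\nu>k$,
\[
\Delta_j=\Delta_0+\sum_{\nu\leq k}\bigl(2X_\nu\,(j^tX_\nu)-(j^tX_\nu)^2\bigr).
\]
Right translations commute with $\Delta_0$. Hence $L^2(G)$ is the orthogonal sum of the finite-dimensional spaces
\[
V_{\lambda,z}=\{f \mid \Delta_0f=\lambda f,\ \ Zf=i\,g_0(z,Z)f\text{ for all }Z\in\mfh\}
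\qquad(\lambda\in\mathbb{R},\ z\in\mfh),
\]
and each of them is preserved by right translation by $K$. On $V_{\lambda,z}$ the field $j^tX_\nu$ acts as the scalar $i\,g_0(j(z),X_\nu)$, so there
\[
\Delta_j=\lambda+2i\,j(z)+|j(z)|^2 .
\]
If $j'(z)=\Ad(a)j(z)$ with $a\in K$, then right translation by $a$ conjugates this operator to the restriction of $\Delta_{j'}$.
\end{proof}

\section{Examples of Multiparameter Isospectral Deformations}\label{examples}

Here is the general form of the result.

\begin{thm}\label{main}
Let $d=(k-3r)/2$ and assume $d\geq 1$. There is a nonempty Zariski open set $\cO\subset\cL$ such that every $j_0\in\cO$ lies in a smoothly embedded $d$-dimensional ball $D\subset\cL$ with the following property: the metrics $g_j$, $j\in D$, are mutually isospectral, and no two of them are locally isometric.
\end{thm}

The number $d$ comes from the next lemma, which is the count made in \cite{GW} for $\mathfrak{so}(n)$. We use two standard facts. First, the invariant polynomials of a real representation of a compact group separate its orbits. Second, by Chevalley's theorem, the $\Ad(K)$-invariant polynomials on $\mfk$ are generated by homogeneous polynomials $p_1,\dots,p_r$ whose degrees add up to $(k+r)/2$ \cite[Ch.~V, \S\S5--6; Ch.~VIII, \S8]{Bo}. For the classical algebras these can be taken to be coefficients of the characteristic polynomial, with the Pfaffian in place of the determinant for $\mathfrak{so}(2r)$.

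\begin{lemma}\label{count}
There is a polynomial map $F:\cL\to\mathbb{R}^{k-d}$ such that $j$ and $j'$ are isospectral whenever $F(j)=F(j')$.
\end{lemma}

\begin{proof}
Each $p_i\circ j$ is a homogeneous polynomial in two variables, and so has $\deg p_i+1$ coefficients. Let $F(j)$ list all of these coefficients. There are $(k+r)/2+r=k-d$ of them, and they determine the orbit of every $j(z)$.
\end{proof}

\begin{example}\label{classical} The classical groups.

As in \cite{Pr}, let $H$ be the standard maximal torus of the lower right block $SO(4)<SO(n+4)$, $SU(3)<SU(n+3)$, or $Sp(2)<Sp(n+2)$. For $\Spin(n+4)$ use the same $\mfh$ as for $SO(n+4)$. Then $\mfk$ is the upper left block $\mathfrak{so}(n)$, $\mathfrak{su}(n)$, or $\mathfrak{sp}(n)$. Table~\ref{table} lists the resulting values of $d$. It shows that Theorem~\ref{main} contains Theorem~\ref{proctor}, together with its bounds on the number of parameters. On $SO(10)$, $\Spin(10)$, and $SU(7)$ we obtain three parameters.
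\end{example}

\begin{table}[ht]
\centering
\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|l|l|l|}
\hline
$\mfg$ & $\mfk$ & $d$ & bound in \cite{Pr}\\ \hline
$\mathfrak{so}(2r+5)$, $r\geq2$ & $\mathfrak{so}(2r+1)$ & $r^2-r$ & $r^2-r$\\ \hline
$\mathfrak{so}(2r+4)$, $r\geq3$ & $\mathfrak{so}(2r)$ & $r^2-2r$ & $\max(1,\,r^2-3r)$\\ \hline
$\mathfrak{su}(n+3)$, $n\geq4$ & $\mathfrak{su}(n)$ & $(n^2-3n+2)/2$ & $(n^2-3n-2)/2$\\ \hline
$\mathfrak{sp}(n+2)$, $n\geq2$ & $\mathfrak{sp}(n)$ & $n^2-n$ & $n^2-n$\\ \hline
\end{tabular}
\medskip
\caption{Numbers of parameters.}\label{table}
\end{table}

\begin{example} All simple groups of rank at least four.

Delete two nodes from the Dynkin diagram of $\mfg$, and let $\mfh$ be the common kernel of the remaining simple roots. The remaining diagram is that of $\mfk$, and $d$ is the number of positive roots of $\mfk$ which are not simple. Thus $d\geq1$ as soon as an edge remains, and this can be arranged in every simple group of rank at least four, including $SU(5)$. For $F_4$, $E_6$, $E_7$, $E_8$, the subdiagrams $B_2$, $D_4$, $D_5$, $E_6$ give $d=2$, $8$, $15$, $30$.
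\end{example}

\section{Nonisometry of the Metrics}\label{nonisometry}

We first show that a generic isometry class in $\cL$ has dimension at most $k$. We then compare this with Lemma~\ref{count}.

\begin{genericitycond}\label{generic}
Call $j\in\cL$ \emph{generic} if $[j(z_1),j(z_2)]\neq0$ for one, and hence every, basis $z_1,z_2$ of $\mfh$. In particular, a generic map is injective.
\end{genericitycond}

\begin{lemma}\label{recover}
Let $j,j'$ be generic, and let $\alpha$ be a $g_0$-orthogonal automorphism of $\mfg$ with $\alpha^*g_{j'}=g_j$. Then $\alpha(\mfh)=\mfh$, and $\alpha j(z)=j'(\alpha z)$ for all $z\in\mfh$.
\end{lemma}

\begin{proof}
We have $g_j-g_0=g_0(B_j\,\cdot\,,\cdot)$ with $B_j=j+j^t+jj^t$, so the hypothesis says that $\alpha B_j=B_{j'}\alpha$. On $\mfh$, the operator $B_j$ equals $j$. Modulo $j(\mfh)$ it equals $j^t$, which maps onto $\mfh$ because $j$ is injective. Therefore
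\[
\operatorname{im}B_j=\mfh\oplus j(\mfh).
\]
By genericity, $\mfh$ consists of exactly those elements of $\operatorname{im}B_j$ which commute with all of $\operatorname{im}B_j$. The same is true for $j'$, and $\alpha$ carries $\operatorname{im}B_j$ onto $\operatorname{im}B_{j'}$. Hence $\alpha(\mfh)=\mfh$. Now restrict $\alpha B_j=B_{j'}\alpha$ to $\mfh$.
\end{proof}

The next lemma takes the place of the Ochiai--Takahashi theorem. It rests on the classical fact that nearby homomorphisms of compact Lie groups are conjugate \cite{MZ}, \cite{CF}. We include a proof of that fact by the usual center of mass method (cf.\ \cite{GK}).

\begin{lemma}\label{finite}
The left-invariant metrics on $G$ which are isometric to a given metric $g$ lie in finitely many $\Ad(G)$-orbits.
\end{lemma}

\begin{proof}
The isometry group $I$ of $(G,g)$ is a compact Lie group, so we may regard it as a closed subgroup of some $U(m)$. If $g_1$ is left-invariant, an isometry $f_1:(G,g_1)\to(G,g)$ turns the left translations $L_x$ into a continuous homomorphism
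\[
\rho_1:G\to I,\qquad \rho_1(x)=f_1L_xf_1^{-1}.
\]
Suppose that $g_2,f_2,\rho_2$ is a second such triple and that $\rho_2=a\rho_1a^{-1}$ with $a\in I$. Then the isometry $f_2^{-1}af_1:(G,g_1)\to(G,g_2)$ commutes with every $L_x$, so it is a right translation. Thus $g_1$ and $g_2$ lie in one $\Ad(G)$-orbit. It remains to see that there are only finitely many $I$-conjugacy classes of homomorphisms $G\to I$.

Give the $m\times m$ complex matrices the Hilbert--Schmidt norm. Since $I$ is a compact submanifold, there is an $\epsilon>0$ such that each matrix within $\epsilon$ of $I$ has a unique nearest point in $I$. If $\rho_1,\rho_2:G\to I$ are uniformly within $\epsilon$ of each other, the Haar average
\[
A=\int_G\rho_2(x)\rho_1(x)^{-1}\,dx
\]
is within $\epsilon$ of the identity. For each $y\in G$, the isometry $X\mapsto\rho_2(y)X\rho_1(y)^{-1}$ fixes $A$ and preserves $I$. It therefore fixes the point $a\in I$ nearest to $A$, which means that $\rho_2=a\rho_1a^{-1}$.

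Finally, the semisimple group $G$ has only finitely many unitary representations of dimension $m$ up to equivalence. The homomorphisms $G\to U(m)$ thus form a compact set in the uniform norm. Finitely many sets of diameter less than $\epsilon$ cover it, and each of them meets at most one $I$-conjugacy class of homomorphisms into $I$.
\end{proof}

Let $\widetilde G$ be the universal cover of $G$. It is again compact and semisimple, and we denote the lifted metrics by $g_j$ as well.

\begin{prop}\label{classes}
For any $j_0\in\cL$, the generic maps $j$ for which $(\widetilde G,g_j)$ is isometric to $(\widetilde G,g_{j_0})$ lie in finitely many $K$-orbits.
\end{prop}

\begin{proof}
The normalizer $N$ of $H$ in $G$ acts on $\cL$ by $j\mapsto\Ad(a)\,j\,\Ad(a)^{-1}$. By Lemma~\ref{finite}, the metrics in question lie in finitely many orbits of $\Ad(\widetilde G)=\Ad(G)$. By Lemma~\ref{recover}, the maps then lie in finitely many $N$-orbits. The group $N$ is compact, and its identity component centralizes the torus $H$, so that component is $K\exp(\mfc)$. As $\exp(\mfc)$ acts trivially on $\cL$, each $N$-orbit is a finite union of $K$-orbits.
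\end{proof}

To separate all members of a family from one another we use scalar curvature invariants. Let $R_m(j)$ be the list of components, in the basis $\{Y_\nu\}$, of the curvature tensor of $g_j$ and its first $m$ covariant derivatives at the identity. It lies in a fixed sum of tensor spaces, on which $O(\dim G)$ acts. By a \emph{curvature invariant} we mean a function $j\mapsto p(R_m(j))$, where $m\geq0$ and $p$ is an $O(\dim G)$-invariant polynomial. Since our metrics are homogeneous, locally isometric ones have the same curvature invariants. The converse is also known (cf.\ \cite{PTV}), and is quickly proved in our setting.

\begin{lemma}\label{curvature}
Curvature invariants are polynomials on $\cL$. If they all agree at $j$ and $j'$, then $(\widetilde G,g_j)$ and $(\widetilde G,g_{j'})$ are isometric.
\end{lemma}

\begin{proof}
The structure constants $g_j([Y_\kappa,Y_\mu],Y_\nu)$ are polynomial in $j$. By the Koszul formula, so is $R_m(j)$.

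Suppose the invariants agree. Because invariant polynomials separate orbits, the orthogonal matrices carrying $R_m(j)$ to $R_m(j')$ form a nonempty compact set for each $m$. These sets decrease with $m$, so they have a common element. This is a linear isometry of tangent spaces which matches the curvature tensors and all their covariant derivatives. Between complete, simply connected, real analytic Riemannian manifolds, any such map is the differential of a global isometry \cite[Ch.~VI, \S\S6--7]{KN}. Left-invariant metrics are complete and analytic, so the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $\cO$ be the set of generic $j$ at which $dF$ has its largest rank and the differentials of the curvature invariants span a space of the largest possible dimension $q$. Each of these three conditions defines a nonempty Zariski open subset of $\cL$. Hence $\cO$ is nonempty and Zariski open.

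Fix $j_0\in\cO$, and choose curvature invariants $P=(P_1,\dots,P_q)$ whose differentials at $j_0$ are independent. A small connected piece $S\subset\cO$ of the level set of $P$ through $j_0$ is a submanifold of dimension $2k-q$. By the maximality of $q$, the differential of any curvature invariant is a combination of $dP_1,\dots,dP_q$ at each point of $S$. So every curvature invariant is constant on $S$. By Lemma~\ref{curvature} and Proposition~\ref{classes}, $S$ lies in finitely many $K$-orbits, each of dimension at most $k$. Thus $2k-q\leq k$, that is,
\[
q\geq k .
\]

By the constant rank theorem, the level set $M$ of $F$ through $j_0$ is, near $j_0$, a submanifold of codimension at most $k-d$. The rank of $P|_M$ at $j_0$ is therefore at least $q-(k-d)\geq d$. Consequently $M$ contains an embedded $d$-dimensional ball $D$ through $j_0$ on which $P$ is injective. The metrics $g_j$, $j\in D$, are isospectral by Lemma~\ref{count} and Proposition~\ref{isospectral}. Any two of them differ in one of the curvature invariants $P_i$, so they are not locally isometric.
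\end{proof}

\begin{remark}\label{comparison}
In \cite{Pr} a map is called generic if its stabilizer in $K$ is finite. This implies Condition~\ref{generic}, since an abelian $j(\mfh)$ is fixed by a maximal torus of $K$. Moreover, maps in one $K$-orbit are equivalent in the sense of \cite{Pr}, and isometries of $G$ lift to $\widetilde G$. Proposition~\ref{classes} therefore contains the general nonisometry principle of \cite[\S4]{Pr}: in any family of generic, pairwise inequivalent maps, only finitely many give metrics isometric to a given one.
\end{remark}

\section{Isometries Between the Metrics}\label{isometries}

On the way to that principle, Proctor proves the following statement for the groups of Example~\ref{classical}, under her genericity condition. We have not needed it, but Lemma~\ref{recover} yields it without any discussion of maximal tori or of cases. Here, and only here, we use the theorem of Ochiai and Takahashi \cite{OT}: for a left-invariant metric on a compact connected simple Lie group, each element of the identity component of the isometry group is the composite of a left and a right translation.

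\begin{thm}
Let $G$ be simple, let $j,j'$ be generic, and let $\mu:(G,g_j)\to(G,g_{j'})$ be an isometry, normalized by a left translation so that $\mu(e)=e$. Then $\mu$ is an automorphism, $\mu_*$ restricts to some $C\in O(\mfh)$, and $j(z)=\mu_*^{-1}j'(Cz)$ for all $z\in\mfh$.
\end{thm}

\begin{proof}
We first show that $\mu$ is an automorphism, following \cite{Pr}. The metric $g_{j'}$ is not bi-invariant, because it does not make $\mfh$ orthogonal to $\mfk$. By \cite{OT}, its isometry group has Lie algebra $\mfg\oplus\mathfrak{s}$, where $\mfg$ comes from the left translations, $\mathfrak{s}$ comes from the isometric right translations, and $\dim\mathfrak{s}<\dim\mfg$. Every homomorphism $\mfg\to\mathfrak{s}$ vanishes, so each $\mu L_x\mu^{-1}$ is a left translation. Evaluating at $e$ gives $\mu L_x\mu^{-1}=L_{\mu(x)}$, and so $\mu$ is an automorphism.

Now $\mu_*$ preserves $g_0$, which is a multiple of the Killing form. Apply Lemma~\ref{recover} with $\alpha=\mu_*$.
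\end{proof}

\end{document}
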